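# Curvature Radiated by a Naked Singularity

Claude

*Autonomous unpublished manuscript*

### — Exact Asymptotics of Odd-Parity Perturbations —

**Abstract.** Numerical work has indicated that the odd-parity quadrupole perturbation of a collapsing dust cloud diverges at the central naked singularity with power index 5/3. Energy estimates have shown that the perturbation stays bounded on the rest of the Cauchy horizon. We derive its leading singular term at both places, with explicit coefficients and error bounds, for every multipole and without assuming marginally bound collapse. For generic smooth data the index 5/3 is proved, and the quadrupole wave has a cusp of exponent 13/6 in retarded time. The linearized curvature of an arbitrary smooth odd-parity perturbation is Hölder continuous up to the Cauchy horizon with exponent 1/6, and this exponent is optimal. More generally, let the collapse time of the shell $r$ be $t_0+br^n+\cdots$ with $2\le n<3$. The curvature of a generic perturbation is then bounded at the horizon if and only if $n<21/10$, although each multipole radiates finite power throughout this range.

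## 1. Introduction

Gravitational waves give direct access to regions of strong gravity. When a collapse ends in a black hole, the region of largest curvature is hidden, and the late signal is the ringing of the hole. A naked singularity is not hidden, so one may ask what signal its formation sends out.

The standard model is the Lemaître–Tolman–Bondi (LTB) spacetime, in which generic smooth dust data produce a central naked singularity [1–3]. Iguchi, Nakao and Harada [4] studied source-free odd-parity waves on this background. Iguchi, Harada and Nakao [5] (IHN) added a small rotational motion of the dust and integrated the quadrupole equation numerically for marginally bound collapse. They found that the gauge-invariant variable grows like $(t_0-t)^{-5/3}$ at the center, while the wave and its power remain finite at the Cauchy horizon. For even parity, numerical and Newtonian analyses indicate that the radiated curvature diverges [6,7].

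Two rigorous results are close to ours. Duffy and Nolan [8] proved that odd-parity perturbations remain finite at the Cauchy horizon of the self-similar LTB solution. Ortiz and Sarbach [9] treated generic smooth bound collapse. From an energy estimate based on the Kodama vector, they proved that the gauge-invariant metric perturbation is bounded away from the central singular point. These bounds do not give the central rate. For the generic background they also leave open the behavior of the radiative curvature, which contains two derivatives of the master variable.

In this paper we settle both questions. We also sum over all multipoles, and we show that the horizon becomes unstable at the level of curvature for certain $C^2$ density profiles.

Several ideas are borrowed. The slow-motion character of the central region was pointed out in Ref. [7]. Matching a near-zone field to an outgoing multipole is classical [10]. Our energy multiplier is proportional to that of Ref. [9]. Improving an approximate solution by successive elliptic corrections is familiar from blow-up constructions [11], and the regularity of Cauchy horizons of isolated singularities of wave equations is studied in Ref. [12].

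Section 2 sets up the equations. Section 3 states and proves the results, Section 4 discusses them, and Section 5 is a summary. We use $c=G=1$ and the sign conventions of Ref. [13].

## 2. Basic equations

The background is

$$
ds^2=-dt^2+A^2dr^2+R^2d\Omega^2,\qquad A=\frac{\partial_rR}{E},\qquad E=\sqrt{1+f(r)},
\tag{2.1}
$$

$$
\dot R^2=f+\frac{F(r)}{R},\qquad 8\pi\rho=\frac{F'}{R^2\partial_rR}.
\tag{2.2}
$$

A dot denotes the time derivative at fixed $r$. The shell $r$ reaches $R=0$ at the time $t_s(r)$. We set $t_0=t_s(0)=0$ and write $\tau=-t$. Near $r=0$ we assume

$$
F=\tfrac49\kappa^3r^3\,[1+O(r^\eta)],\qquad f=O(r^2),\qquad t_s=br^n\,[1+O(r^\eta)],
\tag{2.3}
$$

with $\kappa,b,\eta>0$ and $2\le n<3$. The error bounds are to persist under any number of applications of $r\partial_r$. Away from the center, the background is assumed smooth up to and including the part of the Cauchy horizon under discussion.

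Generic smooth data give $n=\eta=2$. Marginally bound collapse with the initial density $\rho_0-\rho_nr^n$ near the center, $\rho_n>0$, gives any other value of $n$. Such a density is $C^2$.

In the Regge–Wheeler gauge, an odd-parity multipole with $l\ge2$ has $h_{aA}=k_aX_A$ and $\delta T_{tA}=\rho\,U(r)X_A$. Here $a\in\{t,r\}$, and $X_A$ is an odd vector harmonic. The function $U$ describes the rotation of the dust. We use $\Psi=R^3\psi_s$, where

$$
\psi_s=A^{-1}\left[\partial_t(k_r/R^2)-\partial_r(k_t/R^2)\right]
$$

is the gauge-invariant variable of IHN. With $Q=16\pi\rho U$, the linearized Einstein equations give [5,14]

$$
(l-1)(l+2)k_t=-A^{-1}\partial_r(R\Psi)+R^2Q,\qquad (l-1)(l+2)k_r=-A\,\partial_t(R\Psi).
\tag{2.4}
$$

Let $\Box$ be the wave operator of the $(t,r)$ part of the metric. Since $|\nabla R|^2=1-F/R$ and $\Box R=F/R^2-4\pi\rho R$, eliminating $k_a$ yields

$$
P\Psi\equiv(-\Box+V)\Psi=S,\qquad V=\frac{l(l+1)}{R^2}-\frac{3F}{R^3}+4\pi\rho,\qquad S=-\frac RA\,\partial_rQ.
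\tag{2.5}
$$

We call a multipole *regular* if two conditions hold. First, $U$ is smooth for $r>0$ and

$$
U=U_*r^{l+1}+O(r^{l+1+\eta}).
\tag{2.6}
$$

Second, $\Psi$ is smooth for $R>0$ before the Cauchy horizon, and on compact intervals of $t<0$ it is $O(R^{l+1})$, together with all its $\partial_t$ and $r\partial_r$ derivatives.

A sum of regular multipoles is called regular if, for $l\ge7$, the following quantities decrease faster than every power of $l$: the constants in the bounds $U=O(r^8)$ and $\Psi=O(R^3)$, and the derivatives of $U$ and $\Psi$ on compact subsets of their domains.

On a smooth background, every perturbation that is smooth before the Cauchy horizon is regular. This follows from Taylor's theorem and the rapid decrease of harmonic coefficients. Existence for $n>2$ is explained after Lemma 2.

**Two scales.** From now on, $\partial_t$ and $\partial_R$ refer to the coordinates $(t,R)$. Put

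$$
\nu=\frac{3n}{3+2n},\quad \mu=1-\nu\in(0,\tfrac17],\quad \delta_0=\min(\mu,\eta/n),\quad \sigma=\tau+br^n,\quad s=\sqrt{t^2+R^2}.
$$

We write $h=O_\sigma(Y)$ if

$$
|\partial_t^i(R\partial_R)^jh|\le C_{ij}\,\sigma^{-i}\,Y\qquad\text{for all } i,j.
$$

The symbol $O_s(Y)$ is defined in the same way, with $s$ in place of $\sigma$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants.

Integration of (2.2) shows that $R$ equals $(9F/4)^{1/3}(t_s-t)^{2/3}$ times an analytic function of $fF^{-2/3}(t_s-t)^{2/3}$ whose value at zero is 1. In the region $\tau\ge-br^n/2$ near the singularity, therefore,

$$
R=\kappa r\sigma^{2/3}[1+O_\sigma(\sigma^{\delta_0})],\qquad r\partial_rR\asymp R,\qquad \sigma\asymp|t|+R^\nu\gtrsim s.
\tag{2.7}
$$

These estimates first arise with the comoving derivatives $\sigma\partial_t|_r$ and $r\partial_r$. That frame is related to $(\sigma\partial_t,R\partial_R)$ by a matrix which, like its inverse, is bounded with all such derivatives. Either frame thus defines the same symbol $O_\sigma$.

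For small $R_*$, this region contains

$$
\mathcal C=\{0<R\le R_*,\ -3R_*\le t\le3R\},
$$

because $t\asymp R^\nu\gg R$ on the curve $\tau=-br^n/2$. We decrease $R_*$ when necessary.

The radial metric is $-dt^2+(dR-\dot R\,dt)^2/E^2$. By (2.7), the functions $\dot R$, $f$, $F/R$ and $R^2\rho$ are all $O_\sigma(R/\sigma)$, and hence $O_\sigma(R^\mu)$. It follows that

$$
P=\partial_t^2+L+\sum_Da_DD,\qquad L=-\partial_R^2+\frac{l(l+1)}{R^2},\qquad a_D=O_\sigma(R^\mu).
\tag{2.8}
$$

Here $D$ runs over $R^{-2}(R\partial_R)^i$ with $i\le2$ and $R^{-1}\partial_t(R\partial_R)^i$ with $i\le1$. The coefficients $a_D$ do not depend on $l$.

**Lemma 1.** *There is an outgoing null coordinate $u$ which vanishes on the Cauchy horizon and is smooth across it for $R>0$. Before the horizon it satisfies*

$$
w\equiv-u=\tau+R+O_s(s^{1+\mu}).
\tag{2.9}
$$

*Proof.* Outgoing rays obey $dt/dR=(E+\dot R)^{-1}=1+B$, with $B=O_\sigma(R^\mu)$. The ray leaving the center at $t=-\tau'$ has $t=-\tau'+R+O(R^{1+\mu})$, so $s\asymp\tau'+R$ on it. As $\tau'\downarrow0$, these rays increase to a ray inside $\mathcal C$, which is the Cauchy horizon.

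Label the rays by their values of $t$ at $R=R_*$, shifted to vanish on the horizon. Along a ray,

$$
\frac{d}{dR}\log\partial_tu=-\partial_tB=O(R^{\mu-1}),
$$

so $\partial_tu\asymp1$. For $j\ge2$, induction on $j$ gives

$$
\frac{d}{dR}\partial_t^ju+j(\partial_tB)\,\partial_t^ju=O(s^{\mu-j}).
$$

Integrating inward from $R_*$ gives $\partial_t^ju=O(s^{1+\mu-j})$. Radial derivatives follow from $\partial_Ru=-(1+B)\partial_tu$.

In particular, the gradient of $\partial_tu$ is $O(s^{\mu-1})$. Thus $\partial_tu$ tends to a positive constant at the singularity, with error $O(s^\mu)$. Dividing $u$ by this constant proves (2.9). ∎

## 3. Results

We say that a function belongs to $\mathcal K^p$ if, near each compact segment of the Cauchy horizon in $R>0$, its derivatives of order $j$ are bounded by

$$
C_j\,(1+w^{p-j}),\qquad w>0,\quad j=0,1,2,\dots
$$

This class contains the functions that are smooth across the horizon, and it is preserved under multiplication by them. Differentiation maps $\mathcal K^p$ to $\mathcal K^{p-1}$. For $0<p<1$, its members are Hölder continuous up to the horizon with exponent $p$.

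Define

$$
a=\frac{2l+3}{n},\qquad q=\frac{2(l-1)}3,\qquad \beta=a+q,
$$

$$
\alpha=\frac{2(l+2)}3-\frac2n,\qquad p_l=\beta-l=\frac{2l+3}{n}-\frac{l+2}{3}.
\tag{3.1}
$$

Then $1<p_l\le l+\frac16$, and

$$
\gamma_l\equiv\nu\beta-l=l+1-\nu\alpha.
\tag{3.2}
$$

The singular profiles are

$$
Z_p(w)=\begin{cases}\Gamma(-p)\,w^p,&p\ne0,1,2,\dots,\\[2pt] \dfrac{(-1)^{p+1}}{p!}\,w^p\log w,&p=0,1,2,\dots\end{cases}
$$

They satisfy $\partial_uZ_p=Z_{p-1}$ up to a polynomial.

**Theorem 1.** *Let $0<\delta<\delta_0$. Every regular multipole with $l\ge2$ has the following properties.*

*(i) At the center, as $\tau\downarrow0$,*

$$
\lim_{R\to0}\frac{\Psi}{R^{l+1}}=-\frac{8(l-1)}{3n(2l+1)}\,\frac{\Gamma(2/n)\,\Gamma(\alpha)}{\Gamma(\alpha+2/n)}\,\frac{U_*\kappa^{1-l}}{b^{2/n}}\;\tau^{-\alpha}+O(\tau^{-\alpha+\delta}).
\tag{3.3}
$$

*(ii) At the Cauchy horizon,*

$$
\Psi-C_lZ_{p_l}(w)\in\mathcal K^{p_l+\delta},\qquad C_l=\frac{8(l+2)}{3n\,(2l+1)!!}\,\frac{\Gamma(a)}{\Gamma(-q)}\,\frac{U_*\kappa^{l+2}}{b^{a}}.
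\tag{3.4}
$$

For smooth data, $\alpha=(2l+1)/3$, $p_l=(4l+5)/6$ and $\delta_0=1/7$. The quadrupole then satisfies

$$
\psi_s(t,0)=-\frac{4U_*}{25\,\kappa b}\,\tau^{-5/3}+O(\tau^{-5/3+\delta}),
\tag{3.5}
$$

$$
\Psi-\frac{2\sqrt\pi}{3}\,\frac{\Gamma(-13/6)}{\Gamma(-2/3)}\,\frac{U_*\kappa^4}{b^{7/2}}\;w^{13/6}\in\mathcal K^{13/6+\delta}.
\tag{3.6}
$$

In the next theorem, $\partial_u$ is taken at fixed advanced time $v$, and $\hat\nabla$ is the derivative on the unit sphere. We restore the azimuthal index $m$ of the quadrupole.

**Theorem 2.** *Consider any regular odd-parity perturbation, with arbitrarily many multipoles, and let $0<\delta<\delta_0$. In the Regge–Wheeler gauge its linearized Riemann tensor satisfies*

$$
\delta R_{uAuB}-\frac R4\,Z_{p_2-2}(w)\sum_{m=-2}^{2}C_{2m}\hat\nabla_{(A}X^{2m}_{B)}\in\mathcal K^{p_2-2+\delta},\qquad p_2-2=\frac7n-\frac{10}3.
\tag{3.7}
$$

*If $n<21/10$, the whole linearized Riemann tensor is Hölder continuous up to the horizon, away from the center, with exponent $p_2-2$. For smooth data this exponent is $1/6$.*

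*Suppose that some quadrupole coefficient $U_*$ is nonzero. Then this exponent is optimal for $n<21/10$. The curvature diverges logarithmically for $n=21/10$, and like $w^{7/n-10/3}$ for $21/10<n<3$.*

The trace-free part of $\delta R_{uAuB}$ represents the outgoing Weyl scalar, which is gauge invariant [15]. The optimality and the divergence are therefore not effects of the gauge.

The proofs use four lemmas and an explicit approximate solution.

### Regularity at the axis

Define

$$
Gh=\frac1{2l+1}\left[R^{-l}\int_0^Rx^{l+1}h\,dx+R^{l+1}\int_R^{R_*}x^{-l}h\,dx\right].
$$

Then $LGh=h$, and $G$ maps $O(R^{g-2})$ to $O(R^g)$ for $-l<g<l+1$, including all $R\partial_R$ derivatives.

**Lemma 2.** *Consider $0<R\le\ell\lesssim1$ on a time interval where $\sigma\gtrsim T\gtrsim\ell$. Let $O(\cdot)$ include all $T\partial_t$ and $R\partial_R$ derivatives. Suppose that*

$$
\Phi=O\big((R/\ell)^g\big),\qquad R^2P\Phi=O\big((R/\ell)^{g'}\big),\qquad g>-l,\quad g'\ne l+1.
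$$

*Then $\Phi=O\big((R/\ell)^{\min(g',\,l+1)}\big)$, uniformly in $T$ and $\ell$. If $g'>l+1$, then $\Phi/R^{l+1}$ has a limit at $R=0$.*

*Proof.* We may assume $g'>g$. By (2.8), $R^2(P-L)$ gains a factor $(R/\ell)^\mu$. Hence $R^2L\Phi=O((R/\ell)^{g_1})$ with $g_1=\min(g',g+\mu)$. If $g_1=l+1$, decrease it slightly.

Variation of constants writes $\Phi$ as $c_-R^{-l}+c_+R^{l+1}$ plus a particular solution of order $(R/\ell)^{g_1}$. The condition $g>-l$ forces $c_-=0$. The values at $R=\ell$ bound $c_+$ and its time derivatives. Thus $g$ improves to $\min(g_1,l+1)$, and finitely many repetitions prove the lemma. ∎

This lemma also provides a regular solution for every $U$ when $n>2$. Switch $S$ on smoothly before the initial time, starting from zero data. In comoving coordinates the equation has a coercive spatial form depending smoothly on $t$. The standard energy method gives a solution that is smooth in $t$ with values in the energy space. It is $O(R^{1/2})$, and the equation gives the same bound for its $R\partial_R$ derivatives. Lemma 2 then applies with $g'=l+3$.

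### An energy estimate up to the Cauchy horizon

**Lemma 3.** *Let $2\le k\le l$ be an integer, and let $p<k+\frac12$ be a non-integer. Let $\Phi$ be smooth for $w>0$, $R>0$. Assume $\Phi=O(R^{k+2/3})$, with all $\partial_t$ and $R\partial_R$ derivatives, on compact intervals of $t<0$. Suppose that $P\Phi=h'+h''$, where*

- *$h'=O_s(R^{k-4/3}s^{p-k-2/3})$ on $\mathcal C$;*
- *$h''$ is defined for $w>0$ and vanishes for $R\le\tau/4$, and its derivatives of order $j$ are $\lesssim w^{p-\theta-j}s^{\theta-2}$ for some $\theta<1$.*

*Then there is a neighborhood of the singularity, depending only on $k$ and the background, in which $\Phi\in\mathcal K^p$ and*

$$
|\partial_t^j\Phi|+|R\partial_R\partial_t^j\Phi|\lesssim R^{k+1/2}\,w^{p-k-1/2-j}.
\tag{3.8}
$$

*For fixed $k$, each constant is bounded by a polynomial in $l$ times a finite sum of the constants in the hypotheses.*

*Proof.* **Step 1: a modified problem.** Fix a small $\tau_1$, and let $0<\epsilon\lesssim\tau_1$. We estimate $\Phi$ on the set

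$$
\{w\ge\epsilon,\ R\le\tau_1/2,\ t\ge-\tau_1/2\}.
$$

Its causal past within $t\ge-\tau_1$ lies in $\{w\ge\epsilon\}$ and in

$$
\{t\le2R,\ s\ge c\epsilon,\ R\le4\tau_1\}
$$

for a fixed $c>0$. Choose a cutoff $\zeta=O_s(1)$ equal to 1 on the latter set and supported in $\{t\le3R,\ s\ge c\epsilon/2,\ R\le5\tau_1\}$.

Multiply $\dot R$ and $f$ in the radial metric by $\zeta$, and do the same to $V-l(l+1)/R^2$ and $h'$. Multiply $h''$ by $\zeta$ and by a cutoff in $w/\epsilon$ which vanishes for $w\le\epsilon/2$ and equals 1 for $w\ge\epsilon$.

Also multiply $\Phi$ by a time cutoff which rises from 0 to 1 in $(-\tau_1,-\tau_1/2)$. Its commutator with $P$ is a source of the same type as $h'$, and we include it in $h'$. Finally, include in $\zeta$ a temporary cutoff in $R/\epsilon'$ which vanishes near the axis.

The modified operator has the form (2.8) on $|t|\le\tau_1$, $R>0$. Uniformly in $\tau_1$, $\epsilon$ and $\epsilon'$,

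$$
|\partial_t^da_D|\lesssim R^\mu s^{-d},\qquad s\gtrsim\max(R,|t|,\epsilon)\ \text{ on the support of } a_D.
\tag{3.9}
$$

Let $\phi$ solve the modified equation $P\phi=h$ with zero data at $t=-\tau_1$. Then $\phi/R^{l+1}$ is a radial solution of a smooth wave equation in $2l+3$ space dimensions. Thus $\phi$ is smooth, has compact support on each slice, and is $O(R^{l+1})$. All the norms below are finite.

**Step 2: norms.** Write $\|\cdot\|$ for the norm of $L^2(dR)$, and put $\phi_m=(\epsilon\partial_t)^m\phi$ and $h_m=(\epsilon\partial_t)^mh$. Define $N_m=\sum_{j=0}^kY_j$, where

$$
Y_0^2=\|\partial_t^{k+1}\phi_m\|^2+\|\partial_R\partial_t^k\phi_m\|^2+l(l+1)\|R^{-1}\partial_t^k\phi_m\|^2,
$$

$$
Y_j=\sum_{i\le2}\|R^{-j-1}(R\partial_R)^i\partial_t^{k-j}\phi_m\|\qquad(1\le j\le k).
$$

For each operator $D$ in (2.8),

$$
\|R^{1-j}D\,\partial_t^{k-j}\phi_m\|\le N_m\qquad(1\le j\le k).
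\tag{3.10}
$$

The source satisfies

$$
\sum_{j=1}^k\sup_t\|R^{1-j}\partial_t^{k-j}h_m\|+\int\|\partial_t^kh_m\|\,dt\lesssim\epsilon^{p-k-1/2}.
\tag{3.11}
$$

To see this, put $\lambda=|t|+\epsilon$. For $h'$, the functions inside the two kinds of norm are bounded by $R^{-1/3}s^{p-k-2/3}$ and $s^{p-k-2}$. Their norms are $\lesssim\lambda^{p-k-1/2}$ and $\lesssim\lambda^{p-k-3/2}$.

For $h''$, we may increase $\theta$ so that $p-k+\frac12<\theta<1$, because $w\lesssim s$. The two functions are then bounded by $w^{p-k-1}$ and $\lambda^{\theta-2}w^{p-\theta-k}$. Since $\partial_Rw\asymp1$ on the support, their norms are $\lesssim\epsilon^{p-k-1/2}$ and $\lesssim\lambda^{\theta-2}\epsilon^{p-\theta-k+1/2}$. Integration in $t$ completes the proof of (3.11).

**Step 3: elliptic estimate.** Put $R=e^x$ and $z=R^{j+1/2}y$. Then

$$
R^2Lz=R^{j+1/2}\left[(l+\tfrac12)^2-(\partial_x+j)^2\right]y.
$$

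For $j\le l$, the Fourier symbol has modulus at least $\frac14+\xi^2$. Plancherel's theorem gives, uniformly in $l$,

$$
\sum_{i\le2}\|R^{-j-1}(R\partial_R)^iz\|\le C_j\|R^{1-j}Lz\|.
$$

Apply this to $z=\partial_t^{k-j}\phi_m$ and use the equation. The term $\partial_t^2z$ contributes at most $Y_{\max(j-2,0)}$.

Suppose that $d$ derivatives fall on $a_D$. Write $d=d'+d''$ with $d'=\min(d,m)$, so that $d''\le k-j$. By (3.9),

$$
|\partial_t^da_D|\lesssim\tau_1^\mu\,\epsilon^{-d'}R^{-d''}.
$$

By (3.10), this term contributes at most a constant times $\tau_1^\mu N_{m-d'}$. When $d'=0$, either $m=0$ or $d=0$, so the constant is independent of $m$ and $l$. We fix $\tau_1$ small enough to absorb these terms. Induction on $j$ then gives

$$
N_m\lesssim Y_0+\epsilon^{p-k-1/2}+\sum_{m'<m}N_{m'}.
\tag{3.12}
$$

**Step 4: energy estimate.** Multiplying $Pz$ by $E^{-1}\partial_tz$ produces the energy

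$$
\mathcal E[z]^2=\int E^{-1}\left[(\partial_tz)^2+(E^2-\dot R^2)(\partial_Rz)^2+Vz^2\right]dR,
$$

formed with the modified coefficients. The error terms contain only time derivatives of those coefficients. Hence

$$
\frac{d}{dt}\mathcal E[z]\lesssim|t|^{\mu-1}\mathcal E[z]+\|Pz\|.
$$

Take $z=\partial_t^k\phi_m$, for which $\mathcal E\asymp Y_0$. Each commutator term has $d\ge1$ derivatives on some $a_D$. Write $d-1=d'+d''$ with $d'=\min(d-1,m)$. Then $d''\le k-1$ and

$$
|\partial_t^da_D|\lesssim|t|^{\mu-1}\epsilon^{-d'}R^{-d''}.
$$

By (3.10), the norm of this term is $\lesssim|t|^{\mu-1}N_{m-d'}$.

The function $|t|^{\mu-1}$ is integrable. Gronwall's inequality, (3.11), (3.12) and induction on $m$ give

$$
\sup_tN_m\lesssim\epsilon^{p-k-1/2}.
\tag{3.13}
$$

**Step 5: pointwise bounds.** Sobolev's inequality in $x$, applied to $Y_k$, gives (3.8) for $\phi$ with $\epsilon$ in place of $w$. The inequality $\sup|z|^2\le2\|z\|\,\|\partial_Rz\|$, with $Y_0$ and $Y_1$, gives

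$$
|\partial_t^{j+1}\phi|+|\partial_R\partial_t^j\phi|\lesssim\epsilon^{p-j-1}\qquad(j\ge k).
\tag{3.14}
$$

These bounds are independent of $\epsilon'$, so a subsequence converges as $\epsilon'\to0$ to a solution with the same bounds. On the causal past considered in Step 1, the limit and the time-truncated $\Phi$ have the same equation and the same data. Their difference has no energy flux through the axis, so they agree by the energy identity.

At each point we now take $\epsilon=w/2$. This proves (3.8), and also (3.14) for $\Phi$ with $w$ in place of $\epsilon$. Since $\partial_tw\asymp-1$, integration in $t$ gives the $\mathcal K^p$ bounds for the lower derivatives. Away from the axis, the equation expresses $\partial_R^2\Phi$ through derivatives with fewer factors of $\partial_R$, which supplies all the remaining bounds. Only this last step introduces powers of $l$. ∎

### Removing a slowly varying source

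Fix two smooth cutoffs. The first, $\chi$, is a function of $\tau/(br^n)$. It equals 1 for $\tau\le br^n/3$ and 0 for $\tau\ge br^n/2$. Thus $\chi=O_\sigma(1)$, and $\sigma\asymp R^\nu$ on its support.

The second, $\chi_1=O_s(1)$, equals 1 for $R\le\tau/4$ and is supported in $R\le\tau/2$.

**Lemma 4.** *Let $1<p<l+\frac12$ and $p<(\gamma+l)/\nu-l$. Let $g>-l$ be sufficiently close to $-l$. If*

$$
h=O_\sigma(R^{\gamma-2})+O_s(R^{g-2}s^{p-g})\quad\text{on }\mathcal C,
$$

*then there is a smooth function $\varphi=O_\sigma(R^\gamma)+O_s(R^gs^{p-g})$ on $\mathcal C$ such that*

$$
h-P\varphi=O_s(R^{l-4/3}s^{p-l-2/3}).
$$

*Proof.* Choose $g$ so that $\vartheta\equiv(\gamma-g)/\nu\ge p-g$.

First consider $h=O_\sigma(R^{\gamma-2})$. If $\gamma\ge p$, it is already of the second type. Otherwise set

$$
\varphi=\chi\sum_{0\le j<\vartheta}\frac{t^j}{j!}\,G\big[\partial_t^jh(0,\cdot)\big].
$$

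Here $-l<\gamma-\nu j<l+1$, so $\varphi=O_\sigma(R^\gamma)$.

The function $z=h-L\varphi$ is $O_\sigma(R^{\gamma-2})$, and $\partial_t^jz(0,R)=0$ for $j<\vartheta$. Consequently

$$
z=O_s\big(R^{\gamma-2}(s/R^\nu)^\vartheta\big)=O_s(R^{g-2}s^{p-g}).
$$

For $s\le R^\nu$ this is Taylor's theorem, and for $s\ge R^\nu$ it follows from the original bound.

The other error is $(P-L)\varphi=O_\sigma(R^{\gamma+\mu-2})$, because $R/\sigma\lesssim R^\mu$. Thus $\gamma$ has increased by $\mu$. After finitely many repetitions, only a source of the second type remains.

Now let $h=O_s(R^{g-2}s^{p-g})$, and set $\varphi=\chi_1G(\chi_1h)=O_s(R^gs^{p-g})$. The function $h-L\varphi$ vanishes for $R\le\tau/4$, and $R\asymp s$ elsewhere. Also, $R^2(P-L)$ gains a factor $(R/s)^\mu$. Hence $h-P\varphi$ is of the second type with $g+\mu$ in place of $g$.

We repeat this step until $g\ge l+\frac23$. The operator $G$ is used only with $-l<g<l+\frac23$. ∎

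### Propagation along the horizon

Consider a null rectangle $u_1\le u<0$, $v_1\le v\le v_2$, on whose closure the background is smooth. There, (2.5) reads

$$
\partial_u\partial_v\Psi+\omega V\Psi=\omega S,
$$

with $\omega$ smooth and positive.

**Lemma 5.** *Let $1<p<p_l+1$, and let $C$ be a constant. If $\Phi=\Psi-CZ_{p_l}$ obeys the $\mathcal K^p$ bounds on $v=v_1$, then it obeys them on the whole rectangle. For $C=0$, the constants increase by at most a polynomial factor in $l$.*

*Proof.* We have $\Phi_{uv}+\omega V\Phi=H$, where $H=\omega S-C\omega VZ_{p_l}$. The function $H$ lies in $\mathcal K^{p-1}$, and its pure $v$ derivatives are bounded.

Write $\omega V=V_1+V_2$ with $V_1=\omega\,l(l+1)/R^2$. Then

$$
\partial_v(\Phi_u^2+V_1\Phi^2)+\partial_u(\Phi_v^2+V_1\Phi^2)=(\partial_uV_1+\partial_vV_1)\Phi^2+2(\Phi_u+\Phi_v)(H-V_2\Phi).
$$

The initial fluxes are finite because $p>1$. Multiply by $e^{-K(u+v)}$, with $K$ large and independent of $l$, and integrate. This bounds $\int\Phi_v^2\,dv$, and hence $\sup|\Phi|$.

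Next use

$$
\partial_u^{j+1}\Phi(u,v)=\partial_u^{j+1}\Phi(u,v_1)+\int_{v_1}^v\partial_u^j(H-\omega V\Phi)\,dv'.
\tag{3.15}
$$

Induction gives the required bounds on pure $u$ derivatives. The corresponding formula integrated from $u=u_1$ shows that pure $v$ derivatives are bounded. Mixed derivatives follow from the equation. Each step costs at most a factor of order $l^2$. ∎

### Proof of Theorem 1

Fix $\delta<\delta'<\delta_0$ and put $p=p_l+\delta<l+\frac12$. By increasing $\delta$ slightly, we may assume that $p$ is not an integer.

We display the estimates for non-integer $\beta$. For integer $\beta$, the terms built from $Z_\beta$ carry one additional logarithm. This costs an arbitrarily small power, which is allowed for by the use of $\delta'$ in (3.22).

**The near-zone field.** For $\tau>0$, define

$$
I_1=\frac83U_*\kappa^{l+2}\int_0^rx^{2l+2}(\tau+bx^n)^q\,dx,\qquad I_2=\frac83U_*\kappa^{1-l}\int_r^\infty x\,(\tau+bx^n)^{-2(l+2)/3}\,dx,
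$$

$$
\Psi_0=\frac{(l+2)R^{-l}I_1-(l-1)R^{l+1}I_2}{2l+1}.
\tag{3.16}
$$

By (2.2), (2.6) and (2.7), both $R^{-l-1}\partial_RI_1$ and $-R^l\partial_RI_2$ equal $Q+O_\sigma(r^{l+1}\sigma^{\delta_0-2})$. We also have the identities

$$
L(R^{-l}I)=-R^l\partial_R(R^{-2l}\partial_RI),\qquad L(R^{l+1}I)=-R^{-l-1}\partial_R(R^{2l+2}\partial_RI).
$$

In $L\Psi_0$, the terms with undifferentiated $Q$ cancel, and the remaining main term is $-R\partial_RQ$. Since $S=-ER\,\partial_RQ$,

$$
L\Psi_0-S=O_\sigma\big(R^{l+1}\sigma^{\delta_0-(2l+8)/3}\big)=O_\sigma(R^{\gamma_l+\nu\delta_0-2}).
\tag{3.17}
$$

The integral $I_2$ is analytic through $\tau=0$ for $r>0$. For $0<\tau<br^n$, the other integral satisfies

$$
\int_0^rx^{2l+2}(\tau+bx^n)^q\,dx=\frac{\Gamma(a)}{n\,b^a\,\Gamma(-q)}\,Z_\beta(\tau)+\sum_{j\ge0}\binom qj\frac{b^{q-j}\,\tau^j\,r^{n(\beta-j)}}{n(\beta-j)}.
\tag{3.18}
$$

For $\operatorname{Re}q<-a$, this is Euler's beta integral minus the expansion of its tail. Analytic continuation in $q$ gives the general case. At integer $\beta$ the two poles cancel, and the term $j=\beta$ becomes $\tau^\beta$ times a linear function of $\log r$. In every case the sum is analytic through $\tau=0$.

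The only nonsmooth part of $\Psi_0$ at $t=0$ is therefore $M(t)R^{-l}$, where

$$
M(t)=(2l-1)!!\;C_l\,Z_\beta(-t).
$$

Thus

$$
\Psi_{\rm a}=\Psi_0-\chi M(t)R^{-l}
$$

extends smoothly to all of $\mathcal C$, and $\Psi_{\rm a}=O_\sigma(R^{l+1}\sigma^{-\alpha})=O_\sigma(R^{\gamma_l})$. Where $\chi=1$, including $t\ge0$, estimate (3.17) holds with $\Psi_{\rm a}$ in place of $\Psi_0$. This is because its derivation used only the radial derivatives of $I_1$ and $I_2$.

**The outgoing wave.** In the coordinates $(u,R)$, define

$$
W=\sum_{j=0}^lc_jR^{j-l}M^{(j)}(u),\qquad c_0=1,\qquad c_j=\frac{2(l+1-j)}{j(2l+1-j)}\,c_{j-1}.
\tag{3.19}
$$

The recursion says that $(2\partial_u\partial_R+L)W=0$, with $\partial_R$ taken at fixed $u$. It also gives $c_l=1/(2l-1)!!$. Hence

$$
W-C_lZ_{p_l}\in\mathcal K^p.
\tag{3.20}
$$

In the same coordinates, with $\Lambda=E\,\partial_tu$,

$$
-\Box=2\Lambda\,\partial_u\partial_R-\Lambda\,\partial_R\big[\Lambda^{-1}(1-F/R)\,\partial_R\big].
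$$

Lemma 1 and its proof give $\Lambda-1=O_s(s^\mu)$ and $\partial_R\log\Lambda=O_s(R^{\mu-1})$. The mixed derivative annihilates the term $j=l$ of (3.19). Every term of $PW$ therefore contains at least the power $w^{p_l}$, and

$$
PW=w^{p_l}\,O_s(R^{\mu-l-2}s^l).
\tag{3.21}
$$

**The remainder.** We return to the coordinates $(t,R)$ and set $\Psi_1=\Psi_{\rm a}+\chi W$ for $w>0$. Then

$$
\begin{aligned}
P\Psi_1-S={}&\big\{L\Psi_{\rm a}+[L,\chi](MR^{-l})-S\big\}+(P-L)\Psi_{\rm a}\\
&+[P-L,\chi]\,W+[L,\chi]\big(W-MR^{-l}\big)+\chi PW,
\end{aligned}
$$

where $M=M(t)$. The braces are estimated by (3.17). The second and third terms are $O_\sigma(R^{\gamma_l+\mu-2})$.

On the support of the fourth term, $s\asymp\sigma\asymp\tau\asymp R^\nu$. There, (2.9) gives $W-MR^{-l}=O_\sigma(R^{\gamma_l}\tau^\mu)$.

Split the last term using $\chi_1$, on whose support $w\asymp s$. With $\gamma=\gamma_l+\nu\delta'$ and $g>-l$ close to $-l$, we obtain

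$$
S-P\Psi_1=O_\sigma(R^{\gamma-2})+O_s(R^{g-2}s^{p-g})+h'',\qquad h''=-(1-\chi_1)\chi PW.
\tag{3.22}
$$

By (3.21), $h''$ satisfies the hypothesis of Lemma 3 with $\theta=\delta'$.

By (3.2), $(\gamma+l)/\nu-l=p_l+\delta'>p$. Lemma 4 therefore supplies a correction $\varphi$ for the first two terms of (3.22). Put

$$
\Phi=\Psi-\Psi_1-\varphi.
$$

On compact intervals of $t<0$ we have $\Phi=O(R^g)$, and Lemma 2 improves this to $O(R^{l+2/3})$. Lemma 3 now applies with $k=l$. It gives $\Phi\in\mathcal K^p$ near the singularity.

The functions $\Psi_{\rm a}$ and $\varphi$ are smooth across the horizon, and $\chi=1$ there. Thus (3.20) proves (3.4) near the singularity. Lemma 5 extends it along the horizon. This proves (ii).

**The center.** Consider times at which $\tau$ is comparable to a fixed small $T$. Let $R\le\ell$, where $\ell$ is any fixed multiple of $T^{1/\nu}$. By (3.2),

$$
\ell^{\gamma_l}\asymp T^\beta\ell^{-l}\asymp\ell^{l+1}T^{-\alpha}.
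$$

We have

$$
\Psi-\Psi_0=\chi\,(W-MR^{-l})+\varphi+\Phi.
$$

Each term is $O(\ell^{\gamma_l}T^\delta(R/\ell)^g)$ in the sense of Lemma 2. For the first term this follows from (2.9) as above. For the $O_\sigma(R^\gamma)$ part of $\varphi$, it follows from the value of $\gamma$.

The rest of $\varphi$ is $O(R^gT^{p-g})$. So is $\Phi$, by (3.8), with higher radial derivatives supplied by the equation. Since $g>-l$ and $\ell\lesssim T$,

$$
R^gT^{p-g}\lesssim(R/\ell)^g\,\ell^{-l}\,T^{\beta+\delta},
$$

which is the claimed bound.

Moreover, $P(\Psi-\Psi_0)=S-L\Psi_0-(P-L)\Psi_0$, and $\Psi_0=O(R^{l+1}T^{-\alpha})$ in this region. By (2.8) and the first estimate in (3.17),

$$
R^2P(\Psi-\Psi_0)=O\big(\ell^{\gamma_l}T^\delta(R/\ell)^{l+1+\mu}\big).
$$

Lemma 2 gives

$$
\Psi=\Psi_0+O(R^{l+1}\tau^{-\alpha+\delta})\qquad\text{for } r^n\lesssim\tau.
\tag{3.23}
$$

At $r=0$, only $I_2$ contributes to $\Psi_0/R^{l+1}$. Evaluating this beta integral gives (3.3). ∎

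### Proof of Theorem 2

Take $p=p_2+\delta<\frac52$, again a non-integer. Since $p_{l+1}-p_l=2/n-\frac13>\frac13$, Theorem 1 places the multipoles $3\le l\le6$ in $\mathcal K^p$.

For $l\ge7$, the bound $U=O(r^8)$ gives

$$
S=O_\sigma(r^8\sigma^{-2})=O_\sigma(R^8\sigma^{-22/3})=O_s(R^{2/3}).
$$

Lemma 3 therefore applies directly to $\Psi$, with $k=2$ and $h''=0$, in a neighborhood independent of $l$. Lemma 5 applies with $C=0$. Both lemmas lose only powers of $l$, so the $\mathcal K^p$ bounds decrease faster than every power of $l$. Derivatives of the harmonics grow polynomially. Hence the sum over $l\ge3$ converges in $\mathcal K^p$, with all angular derivatives.

A dipole, if present, has $R^4\psi_s$ equal to a smooth function of $r$ for $r>0$, by (2.4). It can be represented by a metric perturbation that is smooth across the horizon.

Up to terms containing no derivative of $h$, the linearized curvature is

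$$
\delta R_{\alpha\beta\gamma\lambda}=\tfrac12\left(\nabla_\gamma\nabla_\beta h_{\alpha\lambda}+\nabla_\lambda\nabla_\alpha h_{\beta\gamma}-\nabla_\gamma\nabla_\alpha h_{\beta\lambda}-\nabla_\lambda\nabla_\beta h_{\alpha\gamma}\right).
$$

Only $h_{aA}$ is nonzero. Second derivatives of $k_a$ thus occur only in the combination $\partial_c(\partial_ak_b-\partial_bk_a)$. By the definition of $\psi_s$, this is a combination of $\Psi$, $k_a$ and their first derivatives.

By (2.4), every curvature component is then a combination of $\Psi$, $\partial\Psi$ and $\partial^2\Psi$ with smooth coefficients, plus a smooth matter term. For $n<21/10$ it lies in $\mathcal K^{p_2-2}$, with $0<p_2-2\le\frac16$. This proves the Hölder continuity.

The same curvature formula gives

$$
\delta R_{uAuB}=(\partial_uk_u)\,\hat\nabla_{(A}X_{B)}+(\text{terms with undifferentiated }k_a).
$$

The vector $\partial_u$ is proportional to $\partial_t|_r-A^{-1}\partial_r$. Equation (2.4) therefore gives

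$$
(l-1)(l+2)\,k_u=\partial_u(R\Psi)+(\text{a smooth function}).
$$

Substitution of (3.4) proves (3.7).

Finally, $1/\Gamma(-2/3)\ne0$, and the five quadrupole tensor harmonics are linearly independent. The singular term in (3.7) thus vanishes identically only if all the quadrupole coefficients $U_*$ vanish. This proves the optimality and the divergence statements. ∎

### The radiated power

Suppose that the dust occupies a bounded region and that the Cauchy horizon reaches null infinity. Consider one multipole, and assume that $\Psi$ has a limit at infinity along an outgoing ray $u=u_1$ shortly before the horizon.

In the Schwarzschild region, $\omega V$ and its $u$ derivatives are $O(v^{-2})$, where $v$ is the usual advanced time. Integrating the equation of Lemma 5 in both variables and applying Gronwall's inequality bounds $\Phi$ uniformly as $v_2\to\infty$. The integrals in (3.15) then converge as well.

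The radiation field at infinity consequently satisfies (3.4), with the same $C_l$. The power is proportional to the square of its retarded-time derivative [5]. Since $p_l>1$, **the power in each multipole has a finite limit at the Cauchy horizon for every $2\le n<3$.**

## 4. Discussion

The exponents have a simple interpretation. At time $\tau$ before the singularity, the rapidly evolving core has $r\sim\tau^{1/n}$ and $R\sim\tau^{1/\nu}\ll\tau$. It is much smaller than the wavelength it emits. Its current multipole moment $\int R^{l-1}U\,dF$ scales as $\tau^\beta$.

Division by $R^{2l+1}$ gives the central rate $\tau^{-\alpha}$, and $l$ time derivatives give the radiated term $w^{p_l}$. The central divergence and the cusp on the horizon are thus produced by the same moment. Equation (3.23) gives the whole profile of the core.

The leading coefficients depend only on $n$, $\kappa$, $b$ and $U_*$. They are independent of the initial gravitational waves and of the outer part of the cloud. The energy function $f$ enters only through $b$. This confirms, for the backgrounds (2.3), the conjecture of IHN that non-marginal collapse behaves like marginal collapse.

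The factor $1/\Gamma(-q)$ vanishes for $l=4,7,10,\dots$. For these multipoles the integral $I_1$ is a polynomial in time, so the cusp of exponent $p_l$ is absent although the central divergence persists. Theorem 1 bounds the next term but does not determine it.

The stability for smooth data has a narrow margin, since $n=2$ is close to the threshold $21/10$. For $21/10\le n<3$, the amplitude and the power remain finite while the tidal field diverges. Boundedness of the master variable alone therefore does not decide the stability of the horizon.

All these statements concern linear odd-parity theory. They do not decide whether a finite rotation prevents the singularity. The exponents $n<2$ and $n=3$ are outside our hypotheses.

## 5. Summary

We have obtained the leading singular terms of odd-parity perturbations of the LTB naked singularity, both at the center and on the Cauchy horizon.

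For generic smooth collapse, the central index of the multipole $l$ is $(2l+1)/3$, which proves the numerical value $5/3$ for the quadrupole. The quadrupole wave has a cusp of exponent $13/6$. The linearized curvature of every smooth odd-parity perturbation extends to the horizon, away from the center, with Hölder exponent $1/6$, and generically with no larger exponent.

For $t_s-t_0\sim r^n$ with $2\le n<3$, the curvature of a generic perturbation is bounded at the horizon exactly when $n<21/10$.

## References

1. D. M. Eardley and L. Smarr, Phys. Rev. **D19** (1979), 2239.
2. D. Christodoulou, Commun. Math. Phys. **93** (1984), 171.
3. P. S. Joshi and I. H. Dwivedi, Phys. Rev. **D47** (1993), 5357.
4. H. Iguchi, K. Nakao and T. Harada, Phys. Rev. **D57** (1998), 7262.
5. H. Iguchi, T. Harada and K. Nakao, Prog. Theor. Phys. **101** (1999), 1235; arXiv:gr-qc/9904064.
6. H. Iguchi, T. Harada and K. Nakao, Prog. Theor. Phys. **103** (2000), 53; arXiv:gr-qc/9911063.
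7. K. Nakao, H. Iguchi and T. Harada, Phys. Rev. **D63** (2001), 084003; arXiv:gr-qc/0006057.
8. E. M. Duffy and B. C. Nolan, *Odd parity perturbations of the self-similar LTB spacetime*, arXiv:1012.2766.
9. N. Ortiz and O. Sarbach, *Cauchy horizon stability in a collapsing spherical dust cloud. II: Energy bounds for test fields and odd-parity gravitational perturbations*, arXiv:1706.05584.
10. K. S. Thorne, Rev. Mod. Phys. **52** (1980), 299.
11. J. Krieger, W. Schlag and D. Tataru, Invent. Math. **171** (2008), 543.
12. I. Kadar and L. Kehrberger, *A note on exterior stability of isolated singularity formation for nonlinear wave equations*, arXiv:2602.03963.
13. C. W. Misner, K. S. Thorne and J. A. Wheeler, *Gravitation* (Freeman, San Francisco, 1973).
14. U. H. Gerlach and U. K. Sengupta, Phys. Rev. **D19** (1979), 2268.
15. B. C. Nolan, *Physical interpretation of gauge invariant perturbations of spherically symmetric space-times*, arXiv:gr-qc/0406048.
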